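\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ortho}{O}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\def\K{\mathbb{K}}
\def\F{\mathbb{F}}
\renewcommand{\L}{\mathbb{L}}

\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\title{Which orthogonal groups contain a given linear map in characteristic 2?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u$ be an automorphism of a finite-dimensional vector space over an arbitrary field of characteristic $2$. De Seguins Pazzis determined when $u$ preserves at least one regular symmetric bilinear or quadratic form. We determine all the forms that occur, up to isometry. For bilinear forms the answer consists of two inequalities. For quadratic forms it is a condition on the Witt class, which we make explicit over local and global fields. We also give complete conjugacy invariants in the isometry group of every regular symmetric bilinear form, including the nonalternate ones.
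\end{abstract}

\section{Introduction}

\subsection{The problem}

Throughout, $\K$ is a field of characteristic $2$, not necessarily perfect, $V$ is a $\K$-vector space of finite dimension $n$, and $u\in\GL(V)$. We put $N:=u+\id$. We write $m_k$ for the number of Jordan blocks of $u$ of size $k$ for the eigenvalue $1$, and $m:=\sum_k m_k$. The monic reciprocal of a monic polynomial $P$ with $P(0)\neq0$ is denoted by $P^\#$, and $P$ is a \textbf{palindromial} if $P=P^\#$. A quadratic form is \textbf{regular} if its polar form is non-degenerate. Isometry of forms is written $\simeq$, and $\Delta$ denotes the Arf invariant.

\begin{Def}
Let $f$ be a regular symmetric bilinear or quadratic form on $V$. We say that $u$ \textbf{fits} $f$ when $u$ is similar to an element of $\Ortho(f)$, that is, when $f$ is isometric to a $u$-invariant form.
\end{Def}

De Seguins Pazzis \cite{dSP} proved that $u$ fits at least one regular symmetric bilinear form if and only if
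\begin{equation}\tag{S}
u \text{ is similar to } u^{-1}, \text{ and } m_k \text{ is even for every odd } k\geq 3,
\end{equation}
and that it fits at least one regular quadratic form if and only if (S) holds and $n$ is even. Note that (S) implies $n\equiv m_1 \pmod 2$. He also identified the forms that $u$ fits in two situations: bilinear forms over perfect fields, and quadratic forms over finite fields. In both, there are at most two isometry classes in each dimension. Over a general field, two questions arise.
\begin{enumerate}[(1)]
\item Which forms does $u$ fit?
\item When are two similar elements of $\Ortho(f)$ conjugate in $\Ortho(f)$?
\end{enumerate}

In characteristic not $2$, the first question goes back to Milnor \cite{Milnor69}. It was studied by Bayer-Fluckiger \cite{BF,BF2}, with explicit answers over local and global fields. For recent work on the second one, also in characteristic not $2$, see \cite{XZ}.

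In characteristic $2$, Wall \cite{Wall} reduced the second question, for symplectic and quadratic forms, to the equivalence of not necessarily symmetric bilinear forms. Riehm \cite{Riehm} reduced the latter problem to that of symmetric, hermitian and quadratic forms (see also \cite{Sz}). Nonalternate symmetric forms raise an additional difficulty, as Witt's extension theorem fails for them \cite{Pless}. We know of no earlier solution for these forms over an arbitrary field.

Here we answer both questions, with no assumption on $\K$ or on the separability of the minimal polynomial of $u$.

\subsection{Main results}

For a regular symmetric bilinear form $b$, the map $\beta: v\mapsto b(v,v)$ is additive, and its range is a vector space over the subfield $\K^2$ of squares. Let $r(b)$ be the dimension of this range over $\K^2$, and let $a(b)$ be the dimension of the anisotropic part of $b$.

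\begin{theo}\label{bilin}
The automorphism $u$ fits a regular symmetric bilinear form $b$ on $V$ if and only if \textup{(S)} holds and
$$a(b)\leq m_1 \qquad\text{and}\qquad r(b)\leq m-\frac{m_1-a(b)}{2}.$$
\end{theo}

If $\K$ is perfect, $n$ is even and $b$ is nonalternate, then $a(b)=0$ and $r(b)=1$. The inequalities then say that $1$ is an eigenvalue of $u$, which is the criterion of \cite{dSP}.

Let now $P\neq x+1$ be an irreducible palindromial. The field $\L_P:=\K[x]/(P)$ has a nontrivial involution $x\mapsto x^{-1}$, whose fixed field we call $\F_P$. Fix a nonzero $\K$-linear form $\tau_P:\F_P\to\K$. A regular hermitian form $h$ over $\L_P/\F_P$ gives a regular quadratic form $\tau_{P*}h: v\mapsto\tau_P(h(v,v))$ over $\K$. Let $n_P$ be the number of elementary divisors $P^k$ of $u$ with $k$ odd, and set
$$d(u):=\sum_{k\text{ odd}}m_k+2\sum_{k\text{ even}}m_k .$$

\begin{theo}\label{quad}
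The automorphism $u$ fits a regular quadratic form $q$ on $V$ if and only if \textup{(S)} holds and $q$ is Witt-equivalent to
$$\varphi\perp\underset{P}{\perp}\,\tau_{P*}h_P$$
for some regular quadratic form $\varphi$ of dimension $d(u)$ and some regular hermitian forms $h_P$ of rank $n_P$.
\end{theo}

In particular, a unipotent $u$ satisfying (S) fits $q$ exactly when the anisotropic part of $q$ has dimension at most $d(u)$. Over local and global fields, Theorem \ref{arith} removes the unknown forms $\varphi$ and $h_P$ from the criterion.

For the second question, the invariants are forms with an additional structure.

\begin{Def}
A \textbf{weight} on a vector space $X$ is an additive map $\beta:X\to\K$ such that $\beta(tv)=t^2\beta(v)$ for all $t\in\K$ and $v\in X$. A \textbf{weighted form} is a triple $(X,f,\beta)$, where $f$ is a possibly degenerate symmetric bilinear or quadratic form and $\beta$ is a weight. Isomorphisms are the linear bijections that preserve both $f$ and $\beta$.
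\end{Def}

Let $u\in\Ortho(b)$ and $\beta(v):=b(v,v)$. For $k,j\geq1$, define the weighted forms
\begin{align*}
B_k&:=(\Ker N^k,\,b_k,\,\beta), & b_k(v,w)&:=b(v,N^{k-1}w),\\
Q_j&:=(\Ker N^n,\,q_j,\,\beta), & q_j(v)&:=b(N^{j-1}v,N^jv).
\end{align*}
The pair $(b,u)$ also has the classical hermitian invariants $h_{P,k}$, which are recalled in Section \ref{hermsec}. Two pairs $(f,u)$ and $(f',u')$ are \textbf{isometric} if some isometry from $f$ to $f'$ conjugates $u$ to $u'$.

\begin{theo}\label{conj}
Let $b$ and $b'$ be regular symmetric bilinear forms, $u\in\Ortho(b)$ and $u'\in\Ortho(b')$. The pairs $(b,u)$ and $(b',u')$ are isometric if and only if the following conditions hold:
\begin{enumerate}[(i)]
\item $u$ and $u'$ are similar, and $h_{P,k}\simeq h'_{P,k}$ for all $P$ and $k$;
\item $B_k$ is isomorphic to $B'_k$ for every $k\geq1$;
\item $Q_j$ is isomorphic to $Q'_j$ for every $j\geq1$.
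\end{enumerate}
For regular quadratic forms, $(q,u)$ and $(q',u')$ are isometric if and only if $q\simeq q'$ and the corresponding pairs of polar forms are isometric.
\end{theo}

We show in Section \ref{weighted} that (ii) amounts to explicit equalities, and (iii) to explicit equalities and isometries of ordinary quadratic forms. The conjugacy problem is therefore solved in the same sense as in characteristic not $2$: it is reduced to the isometry of quadratic and hermitian forms.

When $\beta=0$, Theorem \ref{conj} is a version of the results of Wall and Riehm, and we claim no novelty for that case or for the last assertion. The use of auxiliary quadratic forms and of successive approximations comes from their work. What is new in the theorem is the nonalternate case, where the weights cannot be omitted (Remark \ref{example}).

\paragraph{Structure of the paper:}
Section \ref{red} deals with the eigenvalues other than $1$; its content is essentially classical. Theorems \ref{bilin} and \ref{quad} are proved in Section \ref{unip}. Weighted forms are classified in Section \ref{weighted}, and Theorem \ref{conj} is proved in Section \ref{conjsec}. The last section treats local and global fields.

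\section{Reduction to the unipotent case}\label{red}

\subsection{Basic identities}

Let $b$ be a $u$-invariant symmetric bilinear form, and put $s:=u+u^{-1}$. Adjoints are denoted by a star. We have
\begin{equation}\label{ident}
N^\star=u^{-1}N,\qquad N+N^\star=N^\star N=s=u^{-1}N^2,\qquad \beta\circ N=0,
\end{equation}
the last identity because $\beta$ is additive and invariant.

\begin{lemme}\label{refine}
Assume that $b$ is regular.
\begin{enumerate}[(a)]
\item If $N$ is invertible, then $b$ is the polar form of a unique invariant quadratic form, and this form vanishes on every $u$-stable subspace that is totally isotropic for $b$.
\item If $N$ is nilpotent and $b$ is alternate, then $b$ is the polar form of an invariant quadratic form that takes prescribed values on the generators of a Jordan basis.
\end{enumerate}
\end{lemme}

\begin{proof}
A quadratic form $q$ with polar form $b$ is invariant if and only if
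\begin{equation}\label{qN}
q(Nv)=b(v,Nv)\quad\text{for all } v.
\end{equation}
By \eqref{ident}, the right-hand side has polar form $b(Nv,Nw)$. In case (a), formula \eqref{qN} therefore defines $q$, and it gives the vanishing statement. In case (b), use \eqref{qN} to define $q$ on the other vectors of the Jordan basis. The two sides of \eqref{qN} then agree on a basis and have the same polar form, so they are equal.
\end{proof}

Suppose that $b$ is regular. The primary components $V_P$ and $V_Q$ of $u$ are orthogonal unless $Q=P^\#$ (see \cite{dSP}). If $P\neq P^\#$, then $b$ identifies $V_{P^\#}$ with the dual of $V_P$. The pair induced on $V_P\oplus V_{P^\#}$ is thus determined by the similarity class of $u$, and its invariant quadratic form is hyperbolic by Lemma \ref{refine}. Conversely, this space carries an invariant regular form whenever $u$ is similar to $u^{-1}$.

We also recall that if a regular quadratic or symmetric bilinear form vanishes identically on a subspace $W$, then it is Witt-equivalent to the form induced on $W^\perp/W$.

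\subsection{Homogeneous components}

Assume that $V=V_P$ for an irreducible palindromial $P$. Either $P=x+1$, and we put $\pi:=N$; or $P$ has even degree $2e$, and we put $\pi:=u^{-e}P(u)$, which is selfadjoint. Set
$$R_k:=\Ker\pi^{k-1}+\pi\Ker\pi^{k+1},\qquad M_k:=\Ker\pi^k/R_k .$$
Then $M_k$ is a vector space over $\K[x]/(P)$. By the structure theory of modules, arbitrary lifts of bases of the spaces $M_k$ generate the summands of a cyclic decomposition of $V$, those from $M_k$ having annihilator $P^k$.

The form $b_k(v,w):=b(v,\pi^{k-1}w)$ on $\Ker\pi^k$ is symmetric; when $\pi=N$, this holds because $u$ fixes $N^{k-1}w$. Its radical contains $R_k$.

\begin{lemme}\label{homog}
The form $b$ is regular if and only if $b_k$ has radical $R_k$ for every $k$. In that case $V$ is an orthogonal sum of submodules $V_k$, with $V_k$ free over $\K[x]/(P^k)$.
\end{lemme}

\begin{proof}
If $b$ is regular, the orthogonal of $\pi^{k-1}\Ker\pi^k=\Ker\pi\cap\im\pi^{k-1}$ is $\im\pi+\Ker\pi^{k-1}$, which meets $\Ker\pi^k$ in $R_k$. If $b$ is degenerate, its radical contains a nonzero $v\in\Ker\pi$. Write $v=\pi^{k-1}w$ with $k$ maximal. Then $w$ lies in the radical of $b_k$ but not in $R_k$.

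For the last assertion, take a cyclic decomposition. The sum of the summands of largest exponent is regular by the first assertion. Split it off and argue by induction.
\end{proof}

\subsection{Palindromials of degree greater than $1$}\label{hermsec}

Assume moreover that $P\neq x+1$ and that $b$ is regular. The linear form $T:=\tau_P\circ\Tr_{\L_P/\F_P}$ is nonzero and invariant under the involution. Hence
$$T\bigl(z\,h_{P,k}(v,w)\bigr)=b_k(v,zw)\qquad(z\in\L_P)$$
defines a regular hermitian form $h_{P,k}$ on $M_k$. The next statement is due in substance to Wall \cite{Wall} and Milnor \cite{Milnor69}. We include a proof, since $P$ may be inseparable.

\begin{prop}\label{herm}
The forms $h_{P,k}$ determine $(b,u)$ up to isometry, and all regular hermitian forms of the appropriate ranks occur. The invariant quadratic form with polar form $b$ is Witt-equivalent to the sum of the forms $\tau_{P*}h_{P,k}$ with $k$ odd.
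\end{prop}

\begin{proof}
Given two pairs with isometric invariants, identify their modules so that $b_k=b'_k$ for all $k$. Then $b'(v,w)=b(v,(1+S)w)$, where $S$ is selfadjoint, commutes with $u$, and maps $\Ker\pi^k$ into $R_k\subset\Ker\pi^{k-1}+\pi V$ for every $k$. Thus $S$ is nilpotent. The commutative algebra $\mathcal A:=\K[u,S]$ contains $\theta:=us^{-1}$, and $\theta+\theta^\star=1$. If $S'\in S^i\mathcal A$ is selfadjoint and $i\geq1$, then
$$1+S'=(1+\theta S')^\star(1+\theta S')(1+S'')$$
with $S''\in S^{2i}\mathcal A$ selfadjoint. Iterating gives $1+S=g^\star g$ with $g\in\mathcal A$, so the pairs are isometric.

Hermitian forms over $\L_P/\F_P$ are diagonalizable, so it suffices to realize $\langle c\rangle$, for $c\in\F_P^*$, on $A:=\K[x]/(P^k)$. The ideal $\pi^{k-1}A$ is a copy of $\L_P$. Choose a linear form $\lambda$ on $A$ such that $\lambda(\pi^{k-1}z)=\tau_P(cz)$ for $z\in\F_P$. The polar form of $a\mapsto\lambda(a^\star a)$ is invariant and has $h_{P,k}=\langle c\rangle$. It is regular by Lemma \ref{homog}.

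Finally, the invariant quadratic form vanishes on $\pi^{\lceil k/2\rceil}V_k$ by Lemma \ref{refine}. It is therefore hyperbolic on $V_k$ when $k$ is even. When $k=2j+1$, it induces on $\pi^jV_k/\pi^{j+1}V_k\cong M_k$ an invariant form with polar form $b_k$. By uniqueness, this form is $\tau_{P*}h_{P,k}$.
\end{proof}

\section{The forms that an automorphism fits}\label{unip}

\subsection{Unipotent blocks}

Let $u$ be unipotent. By \eqref{ident}, $q_j(v)=b(v,Ns^{j-1}v)$. Consequently
\begin{equation}\label{qj}
q_j \text{ has polar form } b(v,s^jw),\qquad q_j\circ N=q_{j+1},\qquad q_j=0\text{ on }\Ker N^{2j-1}.
\end{equation}
If $b$ is the polar form of an invariant quadratic form $q$, then $q_j=q\circ N^j$ by \eqref{qN}. In that case we also write $q_0:=q$.

\begin{lemme}\label{blocks}
Let $j\geq1$.
\begin{enumerate}[(a)]
\item On a Jordan block of size $2j$ with generator $e$, there is an invariant regular symmetric form with prescribed values $\beta(e),q_1(e),\dots,q_j(e)$, subject only to $q_j(e)\neq0$.
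\item On two Jordan blocks of size $2j+1$ with generators $e,e'$, there is an invariant regular symmetric form with $b_{2j+1}(e,e')=1$ and with arbitrary prescribed values of $\beta,q_1,\dots,q_j$ at $e$ and at $e'$.
\end{enumerate}
\end{lemme}

\begin{proof}
Let $k$ be the size of the blocks. The algebra $A:=\K[u]$ has a basis consisting of the $s^i$ with $2i<k$ and the $Ns^i$ with $2i+1<k$. Since $(Ns^i)^\star=Ns^i+s^{i+1}$, a linear form $\lambda$ on $A$ is $\star$-invariant as soon as it vanishes on all the $s^i$ with $i\geq1$. Then $b(ae,ce):=\lambda(a^\star c)$ is an invariant symmetric form, and the values $\beta(e)=\lambda(1)$ and $q_i(e)=\lambda(Ns^{i-1})$, for $2i\leq k$, are arbitrary.

If $k=2j$, then $b_k(e,e)=q_j(e)$, and Lemma \ref{homog} gives (a). For (b), define $b$ on each block in this way and put $b(ae,ce'):=\nu(a^\star c)$, where $\nu$ is a linear form on $A$ with $\nu(N^{2j})=1$. As $N^{2j}=s^j$ in $A$, the matrix of $b_k$ on $(e,e')$ is $\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$, so $b$ is regular.
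\end{proof}

\subsection{Proof of Theorem \ref{bilin}}

We use Milnor's theorem \cite{Milnor71}: two regular symmetric bilinear forms are isometric if and only if they have the same dimension, the same anisotropic part, and the same set of values $b(v,v)$. Write $a:=a(b)$ and $r:=r(b)$.

Let $b$ be $u$-invariant; then (S) holds by \cite{dSP}. By Section \ref{red}, $V=V_1\perp W$, where $u$ is the identity on $V_1$, $\dim V_1=m_1$, and $W$ has no Jordan block of size $1$ for the eigenvalue $1$.

We claim that $W$ is Witt-trivial. On its part without eigenvalue $1$, the form is alternate. On a unipotent component $V_{2j}$, the subspace $N^jV_{2j}$ is its own orthogonal. On a unipotent component $V_{2j+1}$ with $j\geq1$, the subspace $N^{j+1}V_{2j+1}$ is totally isotropic with orthogonal $N^jV_{2j+1}$, on which $b$ is alternate by \eqref{ident}. This proves the claim.

Hence $V_1$ is the sum of the anisotropic part of $b$ and of a metabolic space of dimension $m_1-a$. In particular $a\leq m_1$, and $\beta$ vanishes on a subspace of $V_1$ of dimension $(m_1-a)/2$. It also vanishes on $NW$, which has codimension $m-m_1$ in $W$. Therefore $r\leq m-(m_1-a)/2$.

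Conversely, assume (S) and the two inequalities. Note that $m_1\equiv n\equiv a\pmod 2$. The values of the anisotropic part $b_{\mathrm{an}}$ form a $\K^2$-subspace of $\beta(V)$ of dimension $a$. Since
$$r-a\leq t:=\frac{m_1-a}{2}+(m-m_1),$$
we may choose $\varepsilon_1,\dots,\varepsilon_t$, some of them possibly zero, which span $\beta(V)$ together with that subspace. We build an invariant form as follows.
\begin{itemize}
\item On the Jordan blocks of size $1$ for the eigenvalue $1$, put the sum of $b_{\mathrm{an}}$ and of the metabolic planes $\left[\begin{smallmatrix}\varepsilon_i&1\\1&0\end{smallmatrix}\right]$ for $i\leq(m_1-a)/2$.
\item On the other $m-m_1$ blocks for the eigenvalue $1$, pair those of equal odd size, and use Lemma \ref{blocks} to assign the remaining $\varepsilon_i$ as the values of $\beta$ at the generators.
\item On the part without eigenvalue $1$, put any invariant regular form.
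\end{itemize}
By the claim above, the result has anisotropic part $b_{\mathrm{an}}$. It has the same dimension and the same set of values as $b$, so it is isometric to $b$. \qed

\subsection{Proof of Theorem \ref{quad}}

Condition (S) is necessary by \cite{dSP}. Assume it; then all the $m_k$ with $k$ odd are even, because $n$ is even. A regular quadratic form is determined by its dimension and its Witt class. By Section \ref{red}, it therefore suffices to show that, for unipotent $u$, the Witt classes of the invariant regular forms are exactly those of the forms of dimension $d(u)$.

Let $q$ be invariant, and let $k\in\{2j,2j+1\}$. By \eqref{qj}, $q\circ N^{j+1}=q_{j+1}$ vanishes on $V_k$. Hence the restriction of $q$ to $V_k$ is Witt-equivalent to a form of dimension
$$km_k-2(k-j-1)m_k=(2j+2-k)m_k .$$
This is $2m_k$ for $k$ even and $m_k$ for $k$ odd. The total is $d(u)$.

Conversely, a regular form of dimension $d(u)$ is a sum of regular binary forms, one for each even block and one for each pair of equal odd blocks. It is enough to realize an arbitrary binary Witt class on each of these. This is trivial for two blocks of size $1$. In the other cases, apply Lemma \ref{blocks} with $\beta=0$, and then Lemma \ref{refine}(b).

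For one block of size $2j$, the form induced on $N^{j-1}V/N^{j+1}V$ is
$$q_{j-1}(e)X^2+q_j(e)XY+q_j(e)Y^2,$$
where $q_{j-1}(e)$ and $q_j(e)\neq0$ are arbitrary. Every regular binary form has this shape: choose a vector $w$ with nonzero value, then a vector whose polar product with $w$ equals that value. For two blocks of size $2j+1$, the form induced on $N^jV/N^{j+1}V$ is
$$q_j(e)X^2+XY+q_j(e')Y^2,$$
which is again an arbitrary regular binary form. \qed

\section{The classification of weighted forms}\label{weighted}

Let $\K_2$ denote $\K$ with the scalar multiplication $t\cdot z:=t^2z$. A weight is then a linear map into $\K_2$.

Let $p$ be a symmetric bilinear form on $X$, with radical $Z$, and let $\gamma$ be a linear map from $X$ to some fixed vector space. Let $\Lambda$ be the space of linear forms on $\gamma(X)$ that vanish on $\gamma(Z)$. For $\lambda\in\Lambda$ there is a vector $y_\lambda$, unique modulo $Z$, such that
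$$p(y_\lambda,\cdot)=\lambda\circ\gamma .$$
The map $\lambda\mapsto y_\lambda$ is a linear injection into $X/Z$. The \textbf{profile} of $(p,\gamma)$ consists of the integers $\dim X$ and $\dim Z$, the subspaces $\gamma(X)$ and $\gamma(Z)$, and the bilinear form $(\lambda,\lambda')\mapsto p(y_\lambda,y_{\lambda'})$ on $\Lambda$.

\subsection{Weighted symmetric forms}

\begin{prop}\label{wsym}
A weighted symmetric form $(X,p,\beta)$ is determined up to isomorphism by the profile of $(p,\gamma)$, where $\gamma(v):=(p(v,v),\beta(v))\in\K_2\times\K_2$.
\end{prop}

\begin{proof}
The pair $(Z,\gamma|_Z)$ is determined by $\dim Z$ and $\gamma(Z)$. Fix a complement of $\gamma(Z)$ in $\gamma(X)$. Some complement of $Z$ in $X$ is mapped onto it by $\gamma$, so we may assume that $Z=0$.

Choose a basis $\lambda_1,\dots,\lambda_t$ of $\Lambda$ whose first $r$ elements span the radical of the form on $\Lambda$, and put $y_l:=y_{\lambda_l}$. Choose $v_1,\dots,v_r$ with $p(v_i,y_l)=\delta_{il}$ for all $l\leq t$. Adding $\sum_{l<i}p(v_i,v_l)y_l$ to $v_i$, successively for $i=2,\dots,r$, makes the $v_i$ pairwise orthogonal and preserves these equations.

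Since $\lambda_l\circ\gamma=p(y_l,\cdot)$, the profile determines $\gamma(v_i)$ and $\gamma(y_l)$, and in particular $p(v_i,v_i)$. It thus determines $p$ and $\beta$ on the span of the $v_i$ and the $y_l$, which is regular. The orthogonal complement of this span lies in $\Ker\gamma$. It is a symplectic space with zero weight, and so it is determined by its dimension.
\end{proof}

\subsection{Weighted quadratic forms}

We use Witt's theorem in the following form \cite[Theorem 8.3]{EKM}: if $q\simeq q'$, then an isometry between two subspaces that meet the radicals $Z,Z'$ of the polar forms trivially extends to an isometry from $q$ to $q'$. It follows that an injective isometric map $f$, defined on a subspace $S\supset Z$ and such that $f(Z)=Z'$, also extends. Indeed, extend the restriction of $f$ to a complement $C$ of $Z$ in $S$, keep this extension on a complement of $Z$ that contains $C$, and use $f$ on $Z$.

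Let $(X,q,\beta)$ be a weighted quadratic form, with polar form $p$ and radical $Z$. The set
$$G:=\{(q(z),\beta(z)) : z\in Z\}$$
is a subspace of $\K_2\times\K_2$. For each such subspace, fix a linear map $\mu:\K_2\to\K_2$ such that $(\mu(\varepsilon),\varepsilon)\in G$ whenever $\varepsilon$ is in the second projection of $G$. Put $\widetilde q:=q+\mu\circ\beta$. This quadratic form has polar form $p$, and $\widetilde q(Z)$ depends only on $G$.

\begin{prop}\label{wquad}
\begin{enumerate}[(a)]
\item The following data are complete invariants of $(X,q,\beta)$: the profile of $(p,\beta)$, the subspace $G$, the isometry class of $\widetilde q$, and the map $\lambda\mapsto\widetilde q(y_\lambda)\in\K/\widetilde q(Z)$.
\item Suppose that $(X,q,\beta)$ and $(X,q',\beta)$ are isomorphic, have the same polar form, and agree on a subspace $U\supset Z$. Then some isomorphism between them is the identity on $U$.
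\end{enumerate}
\end{prop}

\begin{proof}
The data in (a) are clearly invariant. Let $(X',q',\beta')$ have the same data; in (b), $X'=X$ and $\beta'=\beta$. Replacing $q,q'$ with $\widetilde q,\widetilde q'$ does not change the isomorphisms between the weighted forms, so we do this. There is now a linear map $\iota:\beta(Z)\to Z'$ with $\beta'\circ\iota=\id$ and $q'\circ\iota=0$.

Suppose that we have an injective isometric map $f:S\to X'$, where $S$ contains $Z$ and all the $y_\lambda$, such that
$$f(Z)=Z',\qquad \beta'\circ f=\beta\text{ on }Z,\qquad f(y_\lambda)\in y'_\lambda+Z'.$$
Extend $f$ to an isometry $h$ from $q$ to $q'$. For $\lambda\in\Lambda$ and $v\in X$,
$$\lambda(\beta'(hv))=p'(hy_\lambda,hv)=p(y_\lambda,v)=\lambda(\beta(v)),$$
so $\beta'\circ h+\beta$ takes its values in $\beta(Z)$. The map $h+\iota\circ(\beta'\circ h+\beta)$ preserves both the forms and the weights. It is bijective, since it agrees with $h$ on $Z$ and modulo $Z'$. Moreover, it agrees with $f$ at every vector of $S$ where $\beta'\circ f=\beta$. It remains to construct $f$.

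For (a), the equalities $\dim Z=\dim Z'$ and $G=G'$ give a linear bijection $Z\to Z'$ that preserves the forms and the weights. For $\lambda$ in a basis of $\Lambda$, choose the representative $y'_\lambda$ so that $q'(y'_\lambda)=q(y_\lambda)$, and send $y_\lambda$ to it. The resulting map is isometric because the profiles agree.

For (b), let $S$ be spanned by $U$ and the $y_\lambda$. The map $q+q'$ is a weight that vanishes on $U$. By the invariance of the data in (a), it maps $S$ into $q'(Z)$. Hence there is a linear map $\eta:S\to Z$, vanishing on $U$, such that $q'\circ\eta=q+q'$ on $S$. Take $f:=\id+\eta$.
\end{proof}

\section{The conjugacy problem}\label{conjsec}

We now prove Theorem \ref{conj}. Its conditions are obviously necessary. By Section \ref{red}, their sufficiency for bilinear forms only has to be proved for unipotent maps.

\subsection{A first identification}

For each $k$, fix a complement $U_k$ of $R_k$ in $\Ker N^k$. Then $V=NV\oplus\bigoplus_kU_k$. Any family of linear maps $U_k\to\Ker N'^k$ extends uniquely to a linear map that intertwines $N$ and $N'$.

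An isomorphism $B_k\to B'_k$ maps $R_k$ onto $R'_k$, by Lemma \ref{homog}, and so maps $U_k$ onto a complement of $R'_k$. The restrictions of these isomorphisms to the $U_k$ thus extend to an isomorphism of modules. It preserves each $b_k$, and it preserves the weights because they vanish on $\im N$ and $\im N'$. We may therefore assume that $V=V'$, $u=u'$, and
\begin{equation}\label{match}
\beta'=\beta,\qquad b'_k=b_k\quad\text{for all }k.
\end{equation}

Say that $b'$ is \textbf{$\ell$-close} to $b$ if \eqref{match} holds and $b'(v,N^\ell w)=b(v,N^\ell w)$ for all $v,w$. Our form $b'$ is $n$-close to $b$, and being $0$-close means being equal. We are free to replace $b'$ with $b'(g\,\cdot,g\,\cdot)$ for an automorphism $g$ that commutes with $u$; this preserves hypothesis (iii). It suffices to show that such replacements turn an $\ell$-close form, with $\ell\geq1$, into an $(\ell-1)$-close one.

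Let then $b'$ be $\ell$-close to $b$, and set
$$c(v,w):=b(v,N^{\ell-1}w)+b'(v,N^{\ell-1}w).$$
This form vanishes for $w\in NV+\Ker N^{\ell-1}$. In particular $c(v,uw)=c(v,w)$, and \eqref{ident} shows that $c$ is symmetric. It vanishes on $\Ker N^\ell\times\Ker N^\ell$ by \eqref{match}. Finally,
$$c(v,v)=\begin{cases}
\beta(N^jv)+\beta'(N^jv)=0 & \text{if }\ell=2j+1,\\
q_j(v)+q'_j(v) & \text{if }\ell=2j.
\end{cases}$$

\subsection{Making $c$ alternate}

Only the case $\ell=2j$ needs attention. The forms $q_j$ and $q'_j$ have the same polar form $b(v,s^jw)$, whose radical is $\Ker N^{2j}$. They agree on $U:=NV+\Ker N^{2j}$. By (iii) and Proposition \ref{wquad}(b), there is an isomorphism
$$h:(V,q_j,\beta)\to(V,q'_j,\beta)$$
that is the identity on $U$. Since $h$ preserves the polar form and fixes $NV$ pointwise, we have $b((h+\id)v,s^jNw)=0$ for all $v,w$. Thus
$$\im(h+\id)\subset\Ker N^{2j+1}.$$

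The map $h+\id$ vanishes on $U_k$ for $k\leq2j$, and it sends $U_k$ into $\Ker N^k$ for $k>2j$. Hence there is an endomorphism $Y$ that commutes with $N$ and agrees with $h+\id$ on every $U_k$. Its range lies in $\Ker N^{2j+1}$.

Put $g:=\id+Y$. Then $g+h$ vanishes on the $U_k$, and $(g+h)Nw=NYw$. So $g+h$ takes its values in $N\Ker N^{2j+1}$. This subspace lies in the radical of the polar form, and both $q'_j$ and $\beta$ vanish on it, by \eqref{qj} and \eqref{ident}. It follows that
$$q'_j\circ g=q_j,\qquad\beta\circ g=\beta .$$

Let $b'':=b'(g\,\cdot,g\,\cdot)$. Polarizing the first equality gives $b''(v,N^{2j}w)=b(v,N^{2j}w)$, and hence $b''_k=b_k$ for $k>2j$. For $k\leq2j$ we have $b''_k=b'_k=b_k$, because $g$ is the identity on $U_k$. By Lemma \ref{homog}, $b''$ is regular, so $g$ is invertible. Thus $b''$ is $\ell$-close to $b$ and $q''_j=q_j$. After replacing $b'$ with $b''$, the form $c$ is alternate.

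\subsection{Removing $c$}

We may now view $c$ as an alternate form on
$$V/(NV+\Ker N^{\ell-1})\cong U_\ell\oplus U_{\ell+1}\oplus\cdots$$
that vanishes on $U_\ell\times U_\ell$. Choose a basis that starts with a basis of $U_\ell$, and let $t$ be the bilinear form given by the strictly lower triangular part of the matrix of $c$. Viewed as a form on $V$, it satisfies
$$c(v,w)=t(v,w)+t(w,v),$$
and $t(v,w)=0$ if $v\in NV+\Ker N^\ell$ or $w\in NV+\Ker N^{\ell-1}$.

The $b'$-orthogonal of $NV+\Ker N^\ell$ is
$$\Ker N\cap\im N^\ell=N^{\ell-1}\bigl(N\Ker N^{\ell+1}\bigr).$$
For $k\geq\ell$ we can therefore choose a linear map $Y:U_k\to N\Ker N^{\ell+1}$ such that
\begin{equation}\label{tY}
t(v,w)=b'(v,N^{\ell-1}Yw)
\end{equation}
for all $v\in V$ and $w\in U_k$. Set $Y:=0$ on $U_k$ for $k<\ell$. Since $N\Ker N^{\ell+1}\subset\Ker N^\ell$, these maps extend to an endomorphism $Y$ that commutes with $N$ and has range in $N\Ker N^{\ell+1}$. Identity \eqref{tY} then holds for all $w$, as both sides vanish for $w\in NV$.

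We have $\im Y\subset NV$ and $Y(U_k)\subset R_k$ for every $k$. Hence $g:=\id+Y$ is an automorphism, and $b'(g\,\cdot,g\,\cdot)$ still satisfies \eqref{match}. As $u$ fixes $N^{\ell-1}Yv$, we have $b'(Yv,N^{\ell-1}w)=t(w,v)$. Therefore
\begin{align*}
b'(gv,N^{\ell-1}gw)&=b'(v,N^{\ell-1}w)+t(v,w)+t(w,v)+t(Yv,w)\\
&=b'(v,N^{\ell-1}w)+c(v,w)\\
&=b(v,N^{\ell-1}w).
\end{align*}
The new form is $(\ell-1)$-close to $b$. This proves Theorem \ref{conj} for bilinear forms.

\subsection{Quadratic forms}

The last assertion follows by Wall's argument. We may assume that $u=u'$ and that $q$ and $q'$ have the same polar form $b$. They agree on $NV$ by \eqref{qN}. Since $q\simeq q'$, Witt's theorem gives an isometry $h$ from $q$ to $q'$ that fixes $NV$ pointwise. As $h$ preserves $b$, the range of $h+\id$ lies in $(NV)^\perp=\Ker N$. Thus $Nh=N=hN$, and $h$ commutes with $u$. \qed

\begin{Rem}\label{example}
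Take two Jordan blocks of size $3$ and $\kappa\in\K$. In Lemma \ref{blocks}(b), choose
$$\beta(e)=1,\qquad\beta(e')=0,\qquad q_1(e)=0,\qquad q_1(e')=\kappa .$$
The resulting form is metabolic with set of values $\K^2$, so it is isometric to the standard form of rank $6$. On $V/NV$ we have $q_1=XY+\kappa Y^2$ and $\beta=X^2$. The $B_k$ and the isometry classes of the unweighted forms $q_j$ do not depend on $\kappa$. However, $e'$ is the vector $y_\lambda$ of $Q_1$ for the linear form with $\lambda(1)=1$, so $\kappa=q_1(e')$ is an invariant of $Q_1$. We obtain pairwise non-conjugate elements of $\Ortho_6(\K)$, indexed by $\K$, which are distinguished only by the weighted form $Q_1$.
\end{Rem}

\section{Refinements for local and global fields}

\subsection{Transfers}

Let $\F/\K$ be a finite extension and $\tau:\F\to\K$ a nonzero linear form. For a regular quadratic form $f$ over $\F$, put $\tau_*f:=\tau\circ f$. The following computation adapts one made in \cite{dSP} for finite fields.

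\begin{lemme}\label{arf}
We have $\Delta(\tau_*f)=\Tr_{\F/\K}\Delta(f)$.
\end{lemme}

\begin{proof}
We may assume that $f=\alpha X^2+XY+\alpha'Y^2$. Let $(e_i)$ and $(e'_i)$ be dual bases of $\F$ for the form $\tau(zz')$. They give a symplectic basis for $\tau_*f$. Hence $\Delta(\tau_*f)$ is the class of $\sum_iA_{ii}A'_{ii}$, where $A_{il}:=\tau(\alpha e_ie_l)$ and $A'_{il}:=\tau(\alpha'e'_ie'_l)$. Both matrices are symmetric, so this sum equals $\tr(AA')=\Tr_{\F/\K}(\alpha\alpha')$.
\end{proof}

In particular, $\Delta(\tau_{P*}h)$ depends only on the rank of $h$. So over any field, if $1$ is not an eigenvalue of $u$, then all the quadratic forms that $u$ fits have the same Arf invariant.

From now on, $\K$ is a local field (a field of Laurent series over a finite field) or a global field. For such a field $\F$, let $I(\F)$ be the group of Witt classes of regular quadratic forms with trivial Arf invariant. We use the following known facts.
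\begin{itemize}
\item Every quadratic form of dimension greater than $4$ over $\F$ is isotropic \cite{Lang}. By Sah's theorem \cite{Sah}, the Clifford invariant is then an isomorphism from $I(\F)$ onto the $2$-torsion of the Brauer group. It sends the norm form of a quaternion algebra to the class of that algebra.
\item If $\F$ is local, this group has order $2$, and its nonzero element is split by every separable quadratic field extension \cite{BNT}.
\item If $\F$ is global, let $\Sigma(\psi)$ be the set of places at which $\psi\in I(\F)$ is not hyperbolic. Then $\Sigma$ is an isomorphism from $I(\F)$ onto the group of finite sets of places of even cardinality, under symmetric difference. The Clifford invariant of $\psi$ is split by a separable quadratic extension $\L/\F$ if and only if no place of $\Sigma(\psi)$ splits in $\L$ \cite{BNT}.
\end{itemize}

\begin{lemme}\label{transfer}
If $\K$ is local, then $\tau_*:I(\F)\to I(\K)$ is bijective. If $\K$ is global and $\psi\in I(\F)$, then $\Sigma(\tau_*\psi)$ is the set of places of $\K$ that lie under an odd number of places of $\Sigma(\psi)$.
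\end{lemme}

\begin{proof}
By Lemma \ref{arf}, $\tau_*$ maps $I(\F)$ into $I(\K)$. Let $\K$ be local, with a nontrivial additive character $\chi$. The Weil index $\gamma_\chi(f)$ of a regular quadratic form depends only on the function $\chi\circ f$ on the underlying locally compact group. It equals $1$ for hyperbolic forms, and $-1$ for the norm form of the quaternion division algebra \cite[Chapter II]{Weil}. If $\psi$ is that norm form over $\F$, then $\gamma_\chi(\tau_*\psi)=\gamma_{\chi\circ\tau}(\psi)=-1$. Hence $\tau_*\psi$ is not hyperbolic.

If $\K$ is global, then $\F\otimes_\K\K_v=\prod_{w\mid v}\F_w$, whether or not $\F/\K$ is separable \cite{BNT}. The extension of $\tau$ is nonzero on each factor, because $\tau(zz')$ is non-degenerate. It remains to apply the local case to each factor.
\end{proof}

\subsection{An explicit criterion}

Assume that (S) holds, and let $q$ be a regular quadratic form on $V$. Then $d(u)$ is even. Let $q_u$ be the sum of the forms $\tau_{P*}\langle1,\dots,1\rangle$, with ranks $n_P$. Choose $c\in\K$ that represents $\Delta(q\perp q_u)$, and set
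$$\psi:=q\perp q_u\perp(X^2+XY+cY^2)\in I(\K).$$
Let $\mathcal E$ be the list of the extensions $\L_P/\F_P$ with $n_P>0$. If $\Delta(q)\neq\Delta(q_u)$, add to it the extension $\K[x]/(x^2+x+c)$ of $\K$.

When $\K$ is global and $\L/\F\in\mathcal E$, let $S(\L/\F)$ be the set of places of $\K$ that lie under some place of $\F$ not split in $\L$. Let $S$ be the union of these sets. Equip $S$ with the equivalence relation generated by membership of a common $S(\L/\F)$. Conditions of this kind were introduced in characteristic not $2$ by Bayer-Fluckiger \cite{BF,BF2}.

\begin{theo}\label{arith}
Let $\K$ be a local or global field of characteristic $2$, and assume \textup{(S)}.
\begin{enumerate}[(a)]
\item If $d(u)\geq4$, then $u$ fits every regular quadratic form on $V$.
\item If $d(u)=0$ and $\Delta(q)\neq\Delta(q_u)$, then $u$ does not fit $q$.
\item In the remaining cases, for $\K$ local, $u$ fits $q$ if and only if $\psi$ is hyperbolic or $\mathcal E$ is nonempty.
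\item In the same cases, for $\K$ global, $u$ fits $q$ if and only if $\Sigma(\psi)$ is contained in $S$ and meets each equivalence class in an even number of places.
\end{enumerate}
\end{theo}

\begin{proof}
We apply Theorem \ref{quad}, recalling that the Witt group is killed by $2$. If $d(u)\geq4$, the class of $q\perp q_u$ contains a form of dimension $d(u)$, which gives (a).

By Lemma \ref{arf}, the form $\varphi$ in Theorem \ref{quad} must have Arf invariant represented by $c$. This gives (b). In the remaining cases, $\varphi$ is hyperbolic if $\Delta(q)=\Delta(q_u)$, and otherwise it is an arbitrary nonzero multiple of $X^2+XY+cY^2$.

Diagonalize the hermitian forms $h_P$. We find that $u$ fits $q$ if and only if
$$\psi=\sum_{\L/\F\in\mathcal E}\tau_*\eta_{\L/\F},\qquad \eta_{\L/\F}=\sum_i(\nu\perp a_i\nu),$$
for some $a_i\in\F^*$ depending on $\L/\F$. Here $\nu$ is the norm form of $\L/\F$, and the inner sum has $n_P$ terms; for the additional extension it has one term and $\tau=\id$. The Clifford invariant of $\eta_{\L/\F}$ is the cyclic algebra $(\L/\F,\prod_ia_i)$. Thus $\eta_{\L/\F}$ ranges over all the elements of $I(\F)$ whose Clifford invariant is split by $\L$.

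In the local case this is the whole of $I(\F)$, and Lemma \ref{transfer} gives (c).

In the global case, Lemma \ref{transfer} shows that $\Sigma(\tau_*\eta_{\L/\F})$ is an even subset of $S(\L/\F)$. Every finite even subset occurs: choose one non-split place of $\F$ above each of its elements. Hence $u$ fits $q$ exactly when $\Sigma(\psi)$ lies in the group generated by the two-element subsets of the sets $S(\L/\F)$. Each generator lies in a single equivalence class. Conversely, any pair of equivalent places is a telescoping sum of generators. This group therefore consists of the finite subsets of $S$ that meet every class in an even number of places, which proves (d).
\end{proof}

\end{document}
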